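\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\newtheorem*{fwdmain}{Theorem \ref{thm-main}}
\newtheorem*{fwdcount}{Theorem \ref{thm-count}}
\newtheorem*{fwdubiq}{Theorem \ref{thm-ubiq}}
\makeatletter
\let\c@equation\c@subsection
\def\theequation{\thesubsection}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Random covers do not fiber]{A random finite cover of a block manifold\\ does not fiber over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

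\begin{document}

\begin{abstract}
Every hyperbolic 3--manifold of finite volume has a finite cover that fibers over the circle. We ask whether a typical cover does, giving equal weight to all subgroups of index $n$. For a class of cusped hyperbolic manifolds, we show that a typical cover has first Betti number linear in $n$, and yet fibers with probability exponentially small in $n$. The class is large: every link in a closed orientable 3--manifold is a sublink of one whose complement belongs to it.

The first step is to count the covers. Our manifolds are glued from blocks along thrice-punctured spheres. If the gluing graph has rank $r$, we prove that the number of subgroups of index $n$ is asymptotic to $n\,(n!)^{r-1}$, and that almost every cover is pulled back from the graph. The second step is an entropy argument which controls all cohomology classes of a random cover at once.
\end{abstract}

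\maketitle

\section{Introduction}

Dunfield and D.~Thurston \cite{DT} asked how often a 3--manifold with $b_1>0$ fibers over the circle. One of their aims was to measure the gap between the Virtual Haken and Virtual Fibration Conjectures. They proved that fibering has probability $0$ among manifolds of tunnel number one. They expected the same for other models built on Heegaard splittings, and made no prediction for models of other kinds.

Both conjectures are now theorems of Agol and Wise \cite{Agol, Wise}, so the gap can be measured among the covers themselves. Let $M$ be a hyperbolic 3--manifold of finite volume. Let $\cC(n)$ be the finite set of subgroups of index $n$ in $\pi_1(M)$, regarded as connected covers of $M$ and given the uniform measure.

\begin{question}\label{question}
If $M$ does not fiber over the circle, what proportion of the covers in $\cC(n)$ do?
\end{question}

The difficulty is that $\cC(n)$ comes with no parameterization. A cover is a solution of a system of equations in the symmetric group $\Sym_n$, and in general even the rough number of solutions is unknown.

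We work with the following manifolds. Take a 3--connected planar trivalent graph in $S^3$ with at least six vertices, and remove the graph together with an open ball about each vertex. What remains is a \emph{block}. Its boundary consists of thrice-punctured spheres, which we call \emph{pants}. A \emph{block manifold} is made by gluing finitely many blocks along all of their pants, with no block glued to itself. It is hyperbolic. One of the gluing pants is \emph{null} if its first homology maps to zero in $H_1(M;\Q)$. All of them are null when $M$ has just one cusp. Our main result is:

\begin{fwdmain}
Let $M$ be a block manifold with a null pants. There is a $c>0$ such that, for all large $n$, a cover in $\cC(n)$ fibers over the circle with probability at most $e^{-cn}$.
\end{fwdmain}

\noindent
Such manifolds can be found inside every closed orientable 3--manifold and every link exterior in one:

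\begin{fwdubiq}
Every compact connected orientable 3--manifold whose boundary is empty or a union of tori is a Dehn filling of a block manifold with a null pants.
\end{fwdubiq}

\subsection{Counting covers}

The gluing pattern of a block manifold is a graph $G$, and every cover of $G$ pulls back to a cover of $M$. We show that almost nothing else occurs.

\begin{fwdcount}
Let $M$ be a block manifold and $r=b_1(G)$. Then
\[
\#\cC(n)\sim n\,(n!)^{r-1}.
\]
With probability tending to $1$, a cover in $\cC(n)$ is pulled back from $G$, and so its fundamental group maps onto a free group of rank $(r-1)n+1$.
\end{fwdcount}

Asymptotic formulas of this kind are known for Fuchsian groups (M\"uller and Puchta \cite{MuP}, Liebeck and Shalev \cite{LS}) and for torus knot groups (Baker and Petri \cite{BP}). Uniformly random covers have been analyzed for surfaces (Magee and Puder \cite{MaP}) and for torus knot complements \cite{BP}. The closest work on hyperbolic lattices in dimension three is that of Baik, Petri and Raimbault \cite{BPR}. They raise the problem of computing $\lim \log\#\cC(n)/(n\log n)$, and solve it for the reflection group of the ideal octahedron. We know of no published asymptotic formula for a hyperbolic 3--manifold of finite volume.

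Other models of random 3--manifolds of unbounded Heegaard genus were introduced by Petri and Raimbault \cite{PR} and by Hide, Petri, Roig-Sanchis and Thomas \cite{HPRT}. There, pieces are glued along a random graph by definition. Here that structure is a conclusion.

\subsection{The Virtual Fibration Theorem}

Block manifolds are virtually fibered; see \cite{Wise}, or Chesebro, DeBlois and Wilton \cite{CDW}. Since a fibered cover has superexponentially many covers of its own, fibered covers are plentiful. Our theorems nevertheless separate the virtual properties. If $M$ has a null pants, then almost every cover has large Betti number and a large free quotient, while almost none fibers.

\subsection{More general 3--manifolds}

We do not answer Question~\ref{question} for all $M$. The count depends on cusps and does not survive general Dehn fillings, so we obtain nothing about covers of closed manifolds. The model of random triangulations mentioned in \cite{DT} is also outside our scope. Some hypothesis is needed in Theorem~\ref{thm-main} to exclude fibered $M$. We do not know if a manifold that does not fiber can have almost all of its covers fiber.

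\subsection{Outline of contents}

Section~\ref{sec-setup} sets up the model, and Section~\ref{sec-obstruction} gives the obstruction to fibering. Section~\ref{sec-idea} explains the strategy. We count covers of the double of a block in Section~\ref{sec-double}, and deduce Theorem~\ref{thm-count} in Section~\ref{sec-count}. Section~\ref{sec-mixing} shows that the cusps of a random cover are well mixed, which gives the main theorem in Section~\ref{sec-proof}. Theorem~\ref{thm-ubiq} is proved in Section~\ref{sec-ubiq}.

\section{Random covers of block manifolds}\label{sec-setup}

\subsection{Blocks}\label{sub-blocks}

Let $\Delta$ be a simplicial triangulation of $S^2$ with $k\ge 6$ triangles, and hence $k/2+2$ vertices. Its dual graph $\Delta^*$ is trivalent and 3--connected. The circle packing theorem gives a right-angled ideal polyhedron $P\subset\mathbb{H}^3$ with
\begin{itemize}
\item a white face for each vertex $v$ of $\Delta$,
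\item a black ideal triangle for each triangle $t$ of $\Delta$, and
\item an ideal vertex for each edge of $\Delta$.
\end{itemize}
The faces $v$ and $t$ share an edge exactly when $v\in t$. These are the polyhedra of fully augmented links; see the appendix to \cite{Lack} by Agol and D.~Thurston, or Purcell \cite{Pur}.

The \emph{block} $B=B(\Delta)$ consists of two copies $P^+$ and $P^-$ of $P$, glued by the identity along their white faces. It is homeomorphic to the complement of $\Delta^*\subset S^3$ described in the introduction. It has a totally geodesic boundary pants for each triangle of $\Delta$, and an annular cusp for each edge.

The block retracts to a graph with two vertices and one edge for each white face. So $H^1(B;\R)$ is the space of functions on the vertices of $\Delta$ modulo constants, or equivalently the space of 1--cocycles on $\Delta$. That is, a class is determined by its values on the loops around the cusps, and the only constraint is that the three values at each pants sum to zero.

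\subsection{Block manifolds}

Take $N$ oriented blocks, not necessarily alike. Pair off their pants so that the two members of each pair lie on different blocks, and glue each pair by an orientation-reversing isometry. If the result $M$ is connected, it is a \emph{block manifold}. It is a complete hyperbolic manifold of finite volume, whose cusps are cyclic chains of the annular cusps. With tetrahedral $\Delta$, and self-gluing allowed, this construction gives the fundamental shadow link complements of Costantino and D.~Thurston \cite{CT}.

Let $G$ be the graph with a vertex for each block and an edge for each of the $E$ gluing pants. Then $G$ has no loops, $r=b_1(G)=E-N+1\ge 5$, and $\pi_1(M)$ maps onto $\pi_1(G)$.

Suppose all three punctures of a gluing pants lie on the same cusp. Its boundary curves are then parallel on a torus, so each has class $\pm\ell$ for a single $\ell\in H_1(M;\Q)$. The three classes sum to zero, so $\ell=0$ and the pants is null.

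Any block manifold can be reglued to have one cusp. Indeed, if there are several cusps, then by connectivity some gluing pants has punctures on two of them. Composing its gluing map with the rotation exchanging those punctures merges the two cusps.

We will prove the following three statements.

\begin{theorem}\label{thm-main}
Let $M$ be a block manifold with a null pants. There is a $c>0$ such that, for all large $n$, a cover in $\cC(n)$ fibers over the circle with probability at most $e^{-cn}$.
\end{theorem}

\begin{theorem}\label{thm-count}
Let $M$ be a block manifold and $r=b_1(G)$. Then $\#\cC(n)\sim n\,(n!)^{r-1}$. With probability tending to $1$, a cover in $\cC(n)$ is pulled back from $G$, and so its fundamental group maps onto a free group of rank $(r-1)n+1$.
\end{theorem}

\begin{theorem}\label{thm-ubiq}
Every compact connected orientable 3--manifold whose boundary is empty or a union of tori is a Dehn filling of a block manifold with a null pants.
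\end{theorem}

\subsection{Labeled covers}\label{sub-labeled}

A \emph{labeled cover} is a cover of degree $n$, possibly disconnected, together with a numbering of the $n$ lifts of each polyhedron. We consider these up to isomorphisms preserving the numberings. Since $M$ contains $2N$ polyhedra, it has $(n!)^{2N-1}\,\#\Hom(\pi_1(M),\Sym_n)$ labeled covers. Each element of $\cC(n)$ accounts for $(n-1)!\,(n!)^{2N-1}$ of the connected ones.

A labeled cover of a block is an arbitrary tuple $a=(a_v)$ of permutations. Here lift $i$ of $P^+$ is attached along the white face $v$ to lift $a_v(i)$ of $P^-$. The \emph{defect} of $a$ is the number of indices $i$ for which the $a_v(i)$ are not all equal. A component of degree one is called a \emph{sheet}, so a cover of defect $j$ has $n-j$ sheets.

A labeled cover of $M$ consists of a labeled cover of each block and, for each gluing pants, an isomorphism between the two covers induced on it. It is pulled back from $G$ exactly when all of its defects are zero.

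\section{An obstruction to fibering}\label{sec-obstruction}

All we need to know about fibrations is the following standard fact.

\begin{lemma}\label{lem-obstruction}
Let $S$ be a totally geodesic pants in a hyperbolic 3--manifold $X$ of finite volume. If $\psi\in H^1(X;\Z)$ is the class of a fibration over the circle, then $\psi$ is nonzero on $\pi_1(S)$.
\end{lemma}

\begin{proof}
Otherwise $\pi_1(S)\le\pi_1(F)$, where $F$ is a component of a fiber. The elements of $\pi_1(F)$ that are peripheral in $X$ are peripheral in $F$. Give $F$ a hyperbolic metric of finite area. Then $\pi_1(S)$ becomes a nonabelian Fuchsian group generated by two parabolics whose product is parabolic. Such a group has finite coarea, and hence finite index in $\pi_1(F)$. So the limit set of $\pi_1(F)$ in $\partial\mathbb{H}^3$ is a circle. This is impossible for a nontrivial normal subgroup of a lattice.
\end{proof}

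\section{The idea of the proof}\label{sec-idea}

The preimage of a null pants need not be null for any local reason. For example, if $M$ has one cusp, the three punctures of a lifted pants may lie on three different cusps of the cover. So we must use randomness to apply Lemma~\ref{lem-obstruction}.

\subsection{A toy problem}

Suppose that $\psi_1,\psi_2,\psi_3$ are independent random variables, each taking finitely many real values, and that $\psi_1+\psi_2+\psi_3=0$. With positive probability all three take their largest values, and likewise their smallest. The maxima and the minima therefore have the same sum, and so each $\psi_i$ is constant.

Now let $\psi$ be a cohomology class on a cover. Let $\psi_i$ be its value on the $i$th puncture of a randomly chosen lift of a given pants. If the $\psi_i$ were independent for every pants, they would be constant. Then $\psi$ would agree on each sheet with a class pulled back from $M$, and so would vanish on the lifts of a null pants. In Section~\ref{sec-mixing} we prove a weak form of independence which holds for all $\psi$ simultaneously, and this is enough.

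\subsection{Outline of the count}

That argument needs a cover made mostly of sheets, so that we can reshuffle the gluings between them. There are far more ways to cover a block than by sheets. On the other hand, trivial covers of a pants can be glued in $n!$ ways, and other covers in far fewer. We must show that the second effect wins.

Because $G$ has no loops, a Cauchy--Schwarz inequality reduces this to the case of a block glued to its own mirror image. There, all the relations of the fundamental group are commutators, and commuting pairs of permutations can be counted exactly.

\section{Covers of the double of a block}\label{sec-double}

Fix a block $B=B(\Delta)$. A labeled cover of its double consists of two labeled covers $a$ and $a'$ of $B$, with an isomorphism over each pants. The isomorphism over the pants $t$ is a pair of permutations $b_t$ and $b'_t$, which match up the lifts of $P^+$ and of $P^-$ respectively. They must satisfy
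\begin{equation}\label{eq-double}
b'_t\,a_v=a'_v\,b_t\qquad\text{whenever } v\in t.
\end{equation}
For an edge $e=uv$ of $\Delta$ lying between triangles $t$ and $s$, put
\[
g_e=a_u^{-1}a_v\qquad\text{and}\qquad h_e=b_t^{-1}b_s .
\]
These are defined up to inversion. Fix a vertex $v_0$ of $\Delta$.

\begin{lemma}\label{lem-commute}
Let $\cT$ consist of all the triangles of $\Delta$, or all but one. In any group, choose elements $a_v$ for all $v$, elements $b_t$ for $t\in\cT$, and an element $a'_{v_0}$. They extend to a solution of the equations \eqref{eq-double} with $t\in\cT$ if and only if $g_e$ commutes with $h_e$ for each edge $e$ between two triangles of $\cT$. The extension is unique.
\end{lemma}

\begin{proof}
Join each $t\in\cT$ to its three vertices. The resulting graph is the 1--skeleton of a sphere or a disc, tiled by one square for each edge $e$ as in the statement. Along an edge of this graph, \eqref{eq-double} determines either of $a'_v$ and $b'_t$ from the other. This gives uniqueness. Existence is equivalent to consistency around each square. Traveling around the square $u,t,v,s$ multiplies $a'_u$ on the right by $b_t\,g_eh_eg_e^{-1}\,b_s^{-1}$, which is trivial exactly when $g_eh_eg_e^{-1}=h_e$.
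\end{proof}

We want many commuting pairs $(g_e,h_e)$ that can serve as independent coordinates, with one triangle left untouched.

\begin{lemma}\label{lem-tree}
For each triangle $t_0$ there is a spanning tree $J$ of $\Delta$ which contains no edge of $t_0$, and whose dual edges form a forest in $\Delta^*$.
\end{lemma}

\begin{proof}
We build $J$ one edge at a time, avoiding the edges of $t_0$. Call a vertex \emph{reached} if it lies on a chosen edge, and a triangle \emph{reached} if it contains one. It suffices that each edge after the first joins a reached vertex to a new vertex, and reaches a new triangle.

Pick a vertex $u\notin t_0$. It has a neighbor $x$ that is not a vertex of $t_0$ of degree three, since otherwise $\Delta$ would be a tetrahedron. List the neighbors of $u$ in cyclic order as $x_1,\dots,x_d=x$, and choose $ux_1,\dots,ux_{d-1}$ in turn. This reaches exactly the triangles at $u$. By the choice of $x$, one of the edges $xx_1$ and $xx_{d-1}$ is not on $t_0$; choose it next. The triangle on its far side does not contain $u$, and so is new. At this point:
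\[
\text{at most one reached triangle has an unreached vertex.}\tag{$*$}
\]

Suppose $(*)$ holds and some vertex is unreached. We select a triangle $t\ne t_0$ with exactly one unreached vertex $y$. If there is a triangle as in $(*)$, we take that one. If not, such a $t$ exists because $\Delta^*\setminus t_0$ is connected, and contains both a triangle with an unreached vertex and a triangle with none.

Since $t$ shares at most one edge with $t_0$, we can choose an edge of $t$ at $y$ that is not on $t_0$. The triangle across this edge contains $y$, so it is new by $(*)$. Now $(*)$ holds again, and we repeat until every vertex is reached.
\end{proof}

\begin{lemma}\label{lem-aut}
A degree $n$ cover of a pants with exactly $n-m$ components of degree one has at most $n!\,(3/\sqrt n)^m$ automorphisms.
\end{lemma}

\begin{proof}
There are at most $m/2$ other components, and on each an automorphism is determined by the image of one point. So there are at most $(n-m)!\,n^{m/2}$ automorphisms. Finally, $n!/(n-m)!\ge (n!)^{m/n}\ge(n/3)^m$.
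\end{proof}

\begin{proposition}\label{prop-double}
Let $D_j$ be the number of solutions of \eqref{eq-double} in $\Sym_n$ for which both $a$ and $a'$ have defect $j$. If $n$ is large in terms of $k$, then for all $j\ge0$,
\[
D_j\le n^{-j/(3k)}\,(n!)^{k+2}.
\]
\end{proposition}

\begin{proof}
Clearly $D_0=(n!)^{k+2}$, so let $j\ge1$. If the $a_v(i)$ are not all equal, then they already disagree on the vertices of some triangle. So there is a triangle $t_0$ on whose vertices they disagree for at least $j/k$ indices $i$. Fix $t_0$, at the cost of a factor $k$, and take $J$ from Lemma~\ref{lem-tree}.

The tuple $a$ is determined by $a_{v_0}$ and the $g_e$ with $e\in J$. The edges dual to $J$ form a spanning forest of $\Delta^*$ with $k-|J|$ components, one of which is the single vertex $t_0$. So the $b_t$ with $t\ne t_0$ are determined by the $h_e$ with $e\in J$, together with $k-|J|-1$ further permutations. Once $a'_{v_0}$ is also given, Lemma~\ref{lem-commute} determines everything except the isomorphism over $t_0$. By Lemma~\ref{lem-aut}, there are at most $n!\,(3/\sqrt n)^{j/k}$ choices for this when $n\ge9$.

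For $e\in J$, the permutation $g_e$ moves at most $j$ points and commutes with $h_e$. Each conjugacy class of $g_e$ accounts for exactly $n!$ commuting pairs. The possible classes correspond to partitions of $j$, so there are at most $2^j\,n!$ choices of $(g_e,h_e)$. Altogether,
\begin{align*}
D_j&\le k\cdot(n!)^2\cdot(2^j\,n!)^{|J|}\cdot(n!)^{k-|J|-1}\cdot n!\,(3/\sqrt n)^{j/k}\\
&= k\,\bigl(2^{|J|}\,3^{1/k}\,n^{-1/(2k)}\bigr)^j\,(n!)^{k+2}.
\end{align*}
As $|J|=k/2+1$, the proposition follows.
\end{proof}

The device of bounding a count of homomorphisms by commuting pairs is used in \cite{BPR} for right-angled Artin groups of bipartite graphs.

\section{Almost all covers come from the graph}\label{sec-count}

To pass from doubles to $M$, we use a case of Finner's generalization of H\"older's inequality.

\begin{theorem}[Finner \cite{Fin}]\label{thm-finner}
Let $G$ be a finite graph without loops, and attach to each edge a variable ranging over a finite set. For each vertex $B$, let $f_B\ge0$ be a function of the variables on the edges at $B$. Then
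\[
\sum\prod_B f_B\le\prod_B\Bigl(\sum f_B^2\Bigr)^{1/2},
\]
where the sum on the left is over all the variables, and each sum on the right is over the variables of $f_B$.
\end{theorem}

\begin{proposition}\label{prop-defect}
There is a $c_1>0$ with the following property. For all large $n$ and all $j\ge1$, the probability that the defects of a uniformly random labeled cover of $M$ add up to at least $j$ is at most $n^{-c_1j}$.
\end{proposition}

\begin{proof}
We count the labeled covers with a prescribed defect $j_B$ over each block $B$. To each gluing pants $S$ attach a variable $\tau_S$, ranging over the isomorphism classes of degree $n$ covers of $S$. Let $z_B(\tau)$ be the number of labeled covers of $B$ which have defect $j_B$ and induce $\tau_S$ on each $S\subset\partial B$. Put
\[
f_B(\tau)=z_B(\tau)\prod_{S\subset\partial B}(\#\Aut\tau_S)^{1/2}.
\]
Two covers of class $\tau_S$ can be glued in $\#\Aut\tau_S$ ways. So the number we want is $\sum\prod_Bf_B$. For the same reason, $\sum f_B^2$ is the number $D_{j_B}$ for the block $B$.

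Suppose $B$ has $k_B$ pants, and let $K=\max k_B$. Since $\sum_B(k_B/2+1)=E+N$, Theorem~\ref{thm-finner} and Proposition~\ref{prop-double} bound our count by
\[
(n!)^{E+N}\,n^{-\sum_B j_B/(6K)}.
\]
There are exactly $(n!)^{E+N}$ labeled covers with all defects zero. So the probability in question is at most $\sum_{i\ge j}(i+1)^N n^{-i/(6K)}$, and we may take $c_1=1/(7K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
By the case $j=1$, almost every homomorphism $\pi_1(M)\to\Sym_n$ factors through the free group $\pi_1(G)$. There are $(n!)^r$ that do. Since $r\ge2$, almost all of these are transitive (Dixon \cite{Dix}). Dividing by $(n-1)!$ gives the asymptotic formula. Finally, a connected degree $n$ cover of $G$ has first Betti number $(r-1)n+1$.
\end{proof}

In particular, a random labeled cover is connected with probability tending to $1$. By Section~\ref{sub-labeled}, it is therefore enough to prove Theorem~\ref{thm-main} for uniformly random labeled covers.

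\section{Mixing of cusps}\label{sec-mixing}

Let $\tM$ be a labeled cover of $M$ and $B=B(\Delta)$ a block of $M$. For each edge $e$ of $\Delta$, a sheet over $B$ has an annular cusp at $e$. The cusp of $\tM$ containing it is the \emph{$e$--cusp} of the sheet. We call $\tM$ \emph{mixed} if the following holds.

\begin{quote}
Let $B=B(\Delta)$ be any block of $M$, let $e_1,e_2,e_3$ be the edges of a triangle of $\Delta$, and let $U_1,U_2,U_3$ be sets of cusps of $\tM$. Suppose that, for each $i$, at least $n/10$ sheets over $B$ have their $e_i$--cusp in $U_i$. Then some sheet over $B$ has its $e_i$--cusp in $U_i$ for all three $i$.
\end{quote}

\noindent
The goal of this section is:

\begin{proposition}\label{prop-mixed}
There is a $c_2>0$ such that, for all large $n$, a uniformly random labeled cover of $M$ is mixed with probability at least $1-e^{-c_2n}$.
\end{proposition}

The proof compares the entropy of a coloring on the blocks with its entropy on the pants. Comparisons of this kind underlie Bowen's $f$--invariant \cite{Bow} and the entropy inequalities of Backhausz and Szegedy \cite{BS} for random regular graphs.

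\subsection{An entropy inequality}

Let $A$ be a finite set, and let $\mu$ be a probability measure on the functions from the edges of $\Delta$ to $A$. Write $\mu_e$ for its marginal on an edge $e$, and $\mu_t$ for its marginal on the three edges of a triangle $t$. With $H$ denoting Shannon entropy, set
\[
I_t(\mu)=\sum_{e\subset t}H(\mu_e)-H(\mu_t).
\]
This is the relative entropy of $\mu_t$ with respect to the product of its marginals. The next lemma is Shearer's inequality \cite{CGFS} with a remainder term.

\begin{lemma}\label{lem-shearer}
For every triangle $t$ of $\Delta$,
\[
H(\mu)-\frac12\sum_sH(\mu_s)\le-\frac12I_t(\mu),
\]
where $s$ runs over all the triangles of $\Delta$.
\end{lemma}

\begin{proof}
Regard the edges as random variables, and order them so that the edges $e_1,e_2,e_3$ of $t$ come first. Each edge lies on two triangles, so the chain rule gives
\[
\sum_sH(\mu_s)-2H(\mu)=\sum_e\sum_{s\supset e}\bigl[H(e\mid\text{earlier edges of }s)-H(e\mid\text{all earlier edges})\bigr].
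\]
Every bracket is nonnegative. For $i=2,3$, the triangle $s\ne t$ containing $e_i$ has no earlier edge. These two brackets add up to
\[
H(e_2)-H(e_2\mid e_1)+H(e_3)-H(e_3\mid e_1,e_2)=I_t(\mu).\qedhere
\]
\end{proof}

We also use the standard estimate \cite[Theorem 11.1.3]{CoT} for the number $W$ of words of length $m$, in an alphabet of size $q$, which have a given realizable empirical distribution $\nu$:
\begin{equation}\label{eq-types}
(m+1)^{-q}\exp(mH(\nu))\le W\le\exp(mH(\nu)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-mixed}]
Put $\eta=10^{-3}$. Let $\epsilon>0$ be a small constant depending only on $M$, to be chosen below. By Proposition~\ref{prop-defect}, outside an event of probability at most $n^{-c_1\epsilon n}$, every defect is at most $\epsilon n$. We consider only such covers.

Call a component of the preimage of a gluing pants $S$ \emph{plain} if it has a sheet on both sides. The number of plain components is $n_S\ge(1-2\epsilon)n$. Cut along all plain components, and reglue by an arbitrary bijection for each $S$. This changes neither the sheets nor the boundary pants of sheets that are involved. It therefore divides our covers into classes of size $\prod_Sn_S!$. We fix one class, within which the bijections are independent and uniform.

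Let $A=\{0,1\}^3$. A \emph{coloring} assigns an element of $A$ to each annular cusp of each sheet. It is \emph{consistent} for a given cover if the colors match at all three punctures of every plain pants. For each block $B$, choosing a sheet over $B$ uniformly gives an empirical measure $\mu^B$ as above. Call the coloring \emph{correlated} if $I_t(\mu^B)\ge\eta$ for some $B$ and $t$.

If a cover is not mixed, then it has a consistent correlated coloring. To see this, take $B$, $t$ and $U_1,U_2,U_3$ witnessing the failure, and color each cusp by its membership in the three sets. Consider the event that the $e_i$--cusp lies in $U_i$ for all $i$. It has measure $0$ for $\mu^B_t$, and measure at least $\eta$ for the product of the marginals. Hence $I_t(\mu^B)\ge-\log(1-\eta)\ge\eta$.

It remains to bound the expected number of consistent correlated colorings. There are only polynomially many possible families $(\mu^B)$, so fix a correlated one. By \eqref{eq-types}, it is realized by at most $\exp\bigl(n\sum_BH(\mu^B)\bigr)$ colorings.

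Fix one of these. It can be consistent over $S$ only if the color triples on the two sides of the plain pants have the same empirical distribution $\nu_S$. In that case, by \eqref{eq-types}, the random bijection respects the colors with probability at most
\[
(n+1)^{512}\exp(-n_SH(\nu_S)).
\]
If $S$ is the pants $t$ of a block $B$, then $\nu_S$ and $\mu^B_t$ differ by $O(\epsilon)$ in total variation. So by the uniform continuity of $H$, we can choose $\epsilon$ to ensure that
\[
\sum_S n_SH(\nu_S)\ge n\Bigl(\frac12\sum_B\sum_tH(\mu^B_t)-\frac\eta4\Bigr).
\]
Up to a polynomial factor, the expected number of consistent colorings realizing $(\mu^B)$ is thus at most
\[
\exp\Bigl(n\sum_B\Bigl[H(\mu^B)-\frac12\sum_tH(\mu^B_t)\Bigr]+\frac{\eta n}4\Bigr).
\]
By Lemma~\ref{lem-shearer}, every bracket is at most $0$ and one is at most $-\eta/2$. So this quantity is at most $\exp(-\eta n/4)$, and any $c_2<\eta/4$ will do.
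\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We now carry out the argument of the toy problem.

\begin{proposition}\label{prop-classes}
Let $\tM$ be a mixed cover of degree $n\ge2$ whose defects are all at most $n/10$, and let $\psi\in H^1(\tM;\R)$. Then there is a class $\phi\in H^1(M;\R)$ such that each gluing pants of $M$ has a degree one lift on which $\psi$ agrees with $\phi$.
\end{proposition}

\begin{proof}
Fix a block $B$ and one of its pants $t$, with edges $e_1,e_2,e_3$. Let $\ell_1,\ell_2,\ell_3$ be the oriented loops around its punctures. For a sheet over $B$, let $\psi_i$ be the value of $\psi$ on the lift of $\ell_i$ to that sheet. Then $\psi_1+\psi_2+\psi_3=0$.

The value $\psi_i$ depends only on the $e_i$--cusp of the sheet. This is because two closed lifts of a loop to a connected cover of a torus are homologous.

Let $m=\lceil n/10\rceil$. List the values of $\psi_i$ on the sheets with multiplicity, and let $q_i^+$ and $q_i^-$ be the $m$th largest and $m$th smallest. There are at least $9n/10\ge 2m-1$ sheets, so $q_i^-\le q_i^+$. As $\tM$ is mixed, some sheet has $\psi_i\ge q_i^+$ for all $i$, and some sheet has $\psi_i\le q_i^-$ for all $i$. Therefore
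\[
q_1^++q_2^++q_3^+\le0\le q_1^-+q_2^-+q_3^-.
\]
It follows that $q_i^+$ and $q_i^-$ are the same number $q_i$, and that $q_1+q_2+q_3=0$. Moreover $\psi_i\ne q_i$ on fewer than $2n/10$ sheets, so $\psi_i=q_i$ on more than $7n/10$ sheets.

Thus each oriented loop around a cusp of $B$ has a majority value, and these values sum to zero at every pants. By Section~\ref{sub-blocks} they define a class $\phi_B\in H^1(B;\R)$.

Suppose $B$ and $B'$ meet along a pants $S$, and let $\ell$ be a loop around a puncture of $S$. The preimage of $S$ has at most $n$ components. On more than half of $n$ of them $\psi$ takes the value $\phi_B(\ell)$, and likewise for $\phi_{B'}(\ell)$. So $\phi_B$ and $\phi_{B'}$ agree on $S$. By Mayer--Vietoris, the $\phi_B$ are the restrictions of a class $\phi$ on $M$.

Finally, for each pants of $B$, more than $9n/10-6n/10$ sheets have $\psi_i=q_i$ for all three $i$. Any of these contains the required lift.
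\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Propositions~\ref{prop-defect} and \ref{prop-mixed}, a random labeled cover satisfies the hypotheses of Proposition~\ref{prop-classes} outside an event of exponentially small probability. As noted at the end of Section~\ref{sec-count}, the same is then true for $\cC(n)$.

Let $\tM$ be such a cover, and let $\psi$ be any class in $H^1(\tM;\Z)$. The class $\phi$ given by Proposition~\ref{prop-classes} vanishes on the null pants of $M$. So $\psi$ vanishes on a totally geodesic pants in $\tM$. By Lemma~\ref{lem-obstruction}, it is not the class of a fibration.
\end{proof}

\section{Ubiquity of block manifolds}\label{sec-ubiq}

To prove Theorem~\ref{thm-ubiq} we use full augmentation \cite{Lack, Pur}, which was applied to trivalent graphs by van der Veen \cite{vdV}; compare also \cite{CT}. This produces a block glued to itself, so we first need a way to remove self-gluings. In this section all cusps are truncated.

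\begin{lemma}\label{lem-spacer}
Let $Y$ be the double of a block $B(\Delta)$ along all of its pants except one, $t_0$. Then some Dehn filling of the torus cusps of $Y$ is a product $S\times[0,1]$, whose ends are the two unglued pants.
\end{lemma}

\begin{proof}
The 2--complex dual to the four polyhedra of $Y$ has edges $a_v,a'_v,b_t,b'_t$ with $t\ne t_0$, and its 2--cells give the relations \eqref{eq-double}. Fix a triangle $t_1\ne t_0$, and collapse the tree formed by $a_{v_0}$, $a'_{v_0}$ and $b_{t_1}$. By Lemma~\ref{lem-commute},
\[
\pi_1(Y)=\bigl\langle\, a_v,\ b_t\ (t\ne t_0)\ \big|\ a_{v_0},\ b_{t_1},\ [g_e,h_e]\ (e\not\subset t_0)\,\bigr\rangle .
\]
There is one torus cusp for each edge $e\not\subset t_0$, and $g_e,h_e$ is a basis for its fundamental group.

Choose a spanning tree of $\Delta^*\setminus t_0$. Fill the cusp $e$ along $h_e$ if $e$ is dual to an edge of this tree, and along $g_e$ otherwise. Fillings of the first kind kill all the $b_t$. By planar duality, the edges of the second kind form a spanning forest of $\Delta$ with three components, each containing one vertex of $t_0$. So their fillings identify each $a_v$ with the generator at one vertex of $t_0$, and impose nothing else.

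It follows that the inclusion of the pants $S$ at $t_0$ induces an isomorphism on fundamental groups. By Stallings' product theorem \cite[Theorem 10.2]{Hem} and the Poincar\'e Conjecture, the filled manifold is $S\times[0,1]$ with $S=S\times\{0\}$. The three annular cusps form a collar of $\partial S$ in the rest of the boundary, so we may take the other pants to be $S\times\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ubiq}]
We begin by creating the null pants. Drill out an unknot $\kappa$ lying in a ball in the given manifold, and call the result $X$. Take three parallel spanning discs for $\kappa$, and tube the first to the second and the second to the third. This gives a pants $S\subset X$ with all three boundary curves on the torus about $\kappa$. It is nonseparating, since it meets a meridian of $\kappa$ three times.

Cut $X$ along $S$ to get $X'$. The two copies of $S$, together with three annuli, form a boundary component of genus two. Attach a handlebody there so that the cores of the annuli bound discs, and fill the boundary tori arbitrarily. This exhibits $X'$ as the exterior of a trivalent graph and a link in a closed orientable manifold, with the copies of $S$ surrounding the two vertices of the graph. By the Lickorish--Wallace theorem, $X'$ is then a Dehn filling of the exterior of some $\Theta\subset S^3$, which again consists of such a graph and a link.

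Next we add unknots to $\Theta$ to give it a 3--connected diagram. Draw a diagram on the round sphere using geodesic segments, with all angles less than $\pi$ at the two vertices. Through each corner of a strand, draw a generic great circle that nearly bisects the angle there. Add more generic great circles until all regions are small, and regard all these circles as new components. Every region is now a convex polygon. Two regions thus meet in at most a vertex or an edge, so the diagram is 3--connected.

Now drill out a crossing circle at each crossing, and cut along the twice-punctured discs that these circles bound. After undoing a half-twist at each disc, we have the exterior of a planar trivalent graph, obtained from the diagram by splitting each crossing into two vertices joined by an edge. Such splittings preserve 3--connectivity, so this exterior is a block. Regluing the twice-punctured discs and the two copies of $S$ gives a manifold that has $X$ as a Dehn filling.

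Finally, at each of these gluings insert a copy of the manifold $Y$ of Lemma~\ref{lem-spacer}. We attach it so that filling it to a product restores the original gluing. Every homeomorphism between pants is isotopic to an isometry, so the result $M$ is a block manifold. It has $X$, and hence the given manifold, as a Dehn filling. The three punctures of $S$ still lie on the cusp of $\kappa$, so $S$ is null.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem{BS} \'A.~Backhausz, B.~Szegedy, \emph{On large-girth regular graphs and random processes on trees}, Random Structures Algorithms 53 (2018).

\bibitem{BPR} H.~Baik, B.~Petri, J.~Raimbault, \emph{Subgroup growth of right-angled Artin and Coxeter groups}, arXiv:1805.03893.

\bibitem{BP} E.~Baker, B.~Petri, \emph{Statistics of finite degree covers of torus knot complements}, Ann. H. Lebesgue 6 (2023) 1213--1257.

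\bibitem{Bow} L.~Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$--invariant}, Groups Geom. Dyn. 4 (2010).

\bibitem{CDW} E.~Chesebro, J.~DeBlois, H.~Wilton, \emph{Some virtually special hyperbolic 3--manifold groups}, arXiv:0903.5288.

\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl, J.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986).

\bibitem{CT} F.~Costantino, D.~Thurston, \emph{3--manifolds efficiently bound 4--manifolds}, J. Topol. 1 (2008).

\bibitem{CoT} T.~Cover, J.~Thomas, \emph{Elements of information theory}, second edition, Wiley (2006).

\bibitem{Dix} J.~Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969).

\bibitem{DT} N.~Dunfield, D.~Thurston, \emph{A random tunnel number one 3--manifold does not fiber over the circle}, Geom. Topol. 10 (2006) 2431--2499.

\bibitem{Fin} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. 20 (1992).

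\bibitem{Hem} J.~Hempel, \emph{3--Manifolds}, Ann. of Math. Studies 86, Princeton (1976).

\bibitem{HPRT} W.~Hide, B.~Petri, A.~Roig-Sanchis, J.~Thomas, \emph{Apollonian random manifolds and their bass notes}, arXiv:2512.13139.

\bibitem{Lack} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. 88 (2004).

\bibitem{LS} M.~Liebeck, A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004).

\bibitem{MaP} M.~Magee, D.~Puder, \emph{The asymptotic statistics of random covering surfaces}, arXiv:2003.05892.

\bibitem{MuP} T.~M\"uller, J.-C.~Puchta, \emph{Character theory of symmetric groups and subgroup growth of surface groups}, J. London Math. Soc. 66 (2002).

\bibitem{PR} B.~Petri, J.~Raimbault, \emph{A model for random three-manifolds}, arXiv:2009.11923.

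\bibitem{Pur} J.~Purcell, \emph{An introduction to fully augmented links}, Contemp. Math. 541 (2011).

\bibitem{vdV} R.~van der Veen, \emph{The volume conjecture for augmented knotted trivalent graphs}, Algebr. Geom. Topol. 9 (2009).

\bibitem{Wise} D.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton (2021).

\end{thebibliography}

\end{document}
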